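\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\D}{\Delta}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\tuple}[1]{\langle #1 \rangle}
\newcommand{\st}{\ | \ }

\title{\sc Simplicial Trees, Chordal Graphs and the Herzog-Hibi-Ohsugi Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By means of a lexicographic exchange property, we show that the cover
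ideal of a simplicial tree has linear quotients for arbitrary weights on
the facets. We also show that all powers of the unweighted cover ideal
have linear quotients, even after any set of facets is replaced by
complete graphs. This proves the Herzog-Hibi-Ohsugi conjecture for
strongly chordal graphs. We then show that the conjecture is false in
general, but that the regularity formula it predicts holds for every
chordal graph.
\end{abstract}

Our first result is that if $\D$ is a simplicial tree, then for every
choice of nonnegative integers $w_F$ the ideal
$$J(\D,w)=\bigcap_{F \text{ a facet of } \D}(x_v \st v\in F)^{w_F}$$
has linear quotients, and so is componentwise linear. One lexicographic
order works for all weights, and forests are the only complexes with this
property (Theorem~\ref{weighted}). When all weights are $1$, this ideal is
the cover ideal $J(\D)$. Its componentwise linearity is the Alexander dual
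form of Faridi's theorem [F] that the facet ideal of a simplicial tree is
sequentially Cohen-Macaulay.

Faridi's theorem has been extended in several ways. Van Tuyl and Villarreal
[VV] proved shellability, and Woodroofe [W] did so for chordal clutters, a
class containing both simplicial forests and chordal graphs. Following the
case of graph-trees [KK], Bijender, Kumar and Kumar [BKK] proved that all
powers of $J(\D)$ are componentwise linear; see also Namiq
([N]~Proposition~5.3) for linear quotients. These powers agree with the
symbolic powers [HHTZ], so this is the case of constant weights. Unequal
weights were treated for complexes with at most three facets by Francisco
and Van Tuyl [FV1], and for special families of forests in [MM] and [QB].

The cover ideal $J(G)$ of a chordal graph $G$ is componentwise linear as
well [FV2]. Herzog, Hibi and Ohsugi conjectured that the same is true of all
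its powers ([HHO]~Conjecture~2.5). Known cases include Cohen-Macaulay
chordal graphs [HHO], split graphs [E] and trees [KK]; see the survey [HV].
We settle this conjecture as follows.

\begin{itemize}
\item If any set of facets of a simplicial forest is replaced by complete
graphs, then all powers of the cover ideal have linear quotients
(Theorem~\ref{powers}). This contains the theorems of [F] and [BKK], and
proves the conjecture for strongly chordal graphs, among them all interval
graphs and block graphs. Theorem~\ref{core} enlarges this class so that it
includes the three known cases just listed.

\item The conjecture is false. There is a chordal graph on $12$ vertices
for which no power $J(G)^k$ with $k\ge 2$ is componentwise linear. More
generally, for each $s\ge1$ there is a chordal graph for which $J(G)^k$ is
componentwise linear exactly when $k\le s$ (Theorem~\ref{suns}).

\item The regularity predicted by the conjecture is nevertheless correct.
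For every chordal graph $G$ and every $k\ge1$, the regularity of $J(G)^k$
is $k$ times the largest size of a minimal vertex cover
(Theorem~\ref{regularity}).
\end{itemize}

Two examples mark the limits of these results. Arbitrary weights cannot be
combined with powers (Example~\ref{no-mix}), and the regularity formula does
not extend to chordal clutters (Example~\ref{shifted}). We do not classify
all the chordal graphs that satisfy the conjecture.

Section~\ref{basic} collects the definitions and the results we quote.
Section~\ref{exchange-section} introduces the exchange property, which we
apply to weighted trees in Section~\ref{weighted-section} and to powers in
Section~\ref{powers-section}. The counterexamples are in
Section~\ref{false-section}, and the regularity formula is in
Section~\ref{reg-section}. Figure~\ref{index} lists our notation.


\section{Basic Definitions}\label{basic}

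\begin{notation} Throughout, $\Bbbk$ is any field, $V$ is a finite set,
$R=\Bbbk[x_v \st v\in V]$, and $[k]=\{1,\ldots,k\}$. For $a\in\NN^V$ and
$F\subseteq V$ we write $x^a=\prod x_v^{a_v}$, $a(F)=\sum_{v\in F}a_v$ and
$|a|=a(V)$. The incidence vector of $F$ is $e_F$, and $e_v=e_{\{v\}}$,
$\one=e_V$. Inequalities between vectors are coordinatewise. When $V$ is
totally ordered, $F_{\ge v}=\{u\in F\st u\ge v\}$, and similarly for
$F_{>v}$.
\end{notation}

\begin{definition}[hypergraph, weighted cover ideal]\label{cover-def}
A \emph{hypergraph} $\HH$ on $V$ is a family of nonempty subsets of $V$,
called \emph{edges}; one edge may contain another. We identify a simplicial
complex with the hypergraph of its facets. For $w\in\NN^{\HH}$ we set
$$J(\HH,w)=\bigcap_{F\in\HH}(x_v\st v\in F)^{w_F}
=(x^a \st a(F)\ge w_F \text{ for all } F\in\HH).$$
When all weights are $1$ this is the \emph{cover ideal} $J(\HH)$. It is
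generated by the $x^{e_C}$, where $C$ is a \emph{vertex cover}, that is, a
set meeting every edge.
\end{definition}

\begin{definition}[forest, totally balanced, nest order]
A facet $F$ of a simplicial complex is a \emph{leaf} if it is the only
facet, or if some other facet contains the intersections of $F$ with all
other facets. The complex is a \emph{forest} if every nonempty set of its
facets generates a complex with a leaf. A connected forest is a
\emph{tree}.

A \emph{special cycle} of a hypergraph consists of $r\ge3$ distinct
vertices $v_i$ and edges $F_i$, indexed modulo $r$, with
$F_i\cap\{v_1,\ldots,v_r\}=\{v_i,v_{i+1}\}$. A hypergraph without special
cycles is \emph{totally balanced}. A total order on $V$ is a \emph{nest
order} if for each $v$ the sets $F_{\ge v}$, where $v\in F\in\HH$, form a
chain under inclusion.
\end{definition}

A simplicial complex is a forest if and only if it is totally balanced
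([HHTZ]~Theorem~3.2). By a theorem of Brouwer and Kolen [BK], a totally
balanced hypergraph has a vertex such that the edges through it form a
chain. Removing this vertex from all edges creates no special cycle, so
repeating the step produces a nest order. Conversely, the nest condition
fails at the first vertex of any special cycle. So \emph{a hypergraph is
totally balanced if and only if it has a nest order}.

\begin{definition}[chordal, strongly chordal, sun]\label{chordal-def}
In a graph $G$, let $N[v]$ consist of $v$ and its neighbors. The vertex $v$
is \emph{simplicial} if $N[v]$ is a clique. The graph is \emph{chordal} if
it has no induced cycle of length at least $4$, and \emph{strongly chordal}
if its maximal cliques form a totally balanced hypergraph. For $n\ge3$, the
\emph{$n$-sun} consists of a clique $\{v_1,\ldots,v_n\}$ and vertices
$p_1,\ldots,p_n$, where $p_i$ is adjacent only to $v_i$ and $v_{i+1}$
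(indices modulo $n$).
\end{definition}

A graph is chordal if and only if each nonempty induced subgraph has a
simplicial vertex [D]. It is strongly chordal if and only if it is chordal
and has no induced sun [Fa2].

\begin{definition}[componentwise linear, linear quotients]\label{lq-def}
For a monomial ideal $I$, let $I_{\tuple{d}}$ be the ideal generated by the
monomials of degree $d$ in $I$. We call $I$ \emph{componentwise linear} if
every nonzero $I_{\tuple{d}}$ has a linear resolution. An order on the
minimal monomial generators of $I$ gives \emph{linear quotients} if the
following holds: whenever $x^b$ precedes $x^a$, there is a $u$ with
$b_u>a_u$ such that $x_ux^a$ is divisible by a generator preceding $x^a$.
\end{definition}

The last condition says that the successive colon ideals are generated by
variables. An ideal with linear quotients is componentwise linear
([HH2]~Theorem~8.2.15).

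We compute Betti numbers using [MS]~Theorem~1.34. For a monomial ideal $I$
and $a\in\NN^V$, let
$\Gamma^a(I)=\{S\subseteq V\st e_S\le a,\ x^{a-e_S}\in I\}$. Then
\begin{equation}\label{betti}
\beta_{i,a}(I)=\dim_\Bbbk \widetilde H_{i-1}(\Gamma^a(I);\Bbbk).
\end{equation}
This number vanishes unless $x^a$ divides the least common multiple of the
minimal generators. The \emph{regularity} $\reg I$ is the largest value of
$|a|-i$ with $\beta_{i,a}(I)\ne0$. If $x^a$ is the least common multiple of
two minimal generators and is divisible by no other, then $\Gamma^a(I)$ is
a disjoint union of two simplices, and so $\beta_{1,a}(I)\neq0$.


\section{An exchange property}\label{exchange-section}

Fix a total order on $V$. We write $b\prec a$ if $b_v<a_v$ at the first
vertex $v$ where $a$ and $b$ differ. The next definition is a relative of
the weakly polymatroidal condition [MM]. The exchange here runs in the
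opposite direction, and applies to all monomials of the ideal.

\begin{definition}[exchange property]\label{exchange-def}
A monomial ideal $I$ has the \emph{exchange property} if for all
$x^a,x^b\in I$ with $b\prec a$, first differing at $v$, one of the following
holds:
\begin{itemize}
\item $x^{a-e_v}\in I$;
\item $x^{a-e_v+e_u}\in I$ for some $u$ with $b_u>a_u$.
\end{itemize}
For $c\in\NN^V$, we denote by $I^{\le c}$ the ideal generated by the
monomials of $I$ that divide $x^c$.
\end{definition}

In this situation any $u$ with $b_u>a_u$ comes after $v$, and therefore
$a-e_v+e_u\prec a$.

\begin{lemma}\label{exchange-lemma} Suppose that $I$ has the exchange
property. Let $c\in\NN^V$ and $d\in\NN$.
\begin{enumerate}
\item[(a)] The order $\prec$ gives linear quotients for $I$.
\item[(b)] The ideal $I^{\le c}$ has the exchange property.
\item[(c)] The order $\prec$ gives linear quotients for
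$(I_{\tuple{d}})^{\le c}$.
\end{enumerate}
\end{lemma}

\begin{proof} In each part, $b\prec a$ and $v$ is the first vertex where
they differ.

(a) Let $x^a$ and $x^b$ be minimal generators. Then $x^{a-e_v}\notin I$, so
$x^{a-e_v+e_u}\in I$ for some $u$ with $b_u>a_u$. A minimal generator $x^g$
dividing this monomial divides $x_ux^a$, and $g\preceq a-e_v+e_u\prec a$.

(b) Write $\bar a$ for the coordinatewise minimum of $a$ and $c$, so that
$x^a\in I^{\le c}$ if and only if $x^{\bar a}\in I$. Let
$x^a,x^b\in I^{\le c}$. If $a_v>c_v$, then $x^{a-e_v}\in I^{\le c}$.
Otherwise $\bar b\prec\bar a$, with first difference at $v$. If
$x^{\bar a-e_v}\in I$, then again $x^{a-e_v}\in I^{\le c}$. If not, then
$x^{\bar a-e_v+e_u}\in I$ for some $u$ with $\bar b_u>\bar a_u$. This
inequality forces $a_u<c_u$ and $a_u<b_u$. So $\bar a-e_v+e_u\le c$, and
$x^{a-e_v+e_u}\in I^{\le c}$.

(c) Let $x^a,x^b\in I$ have degree $d$ and divide $x^c$. Since $|a|=|b|$,
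some $u$ has $b_u>a_u$. So both cases of Definition~\ref{exchange-def} give
such a $u$ with $x^{a-e_v+e_u}\in I$. This monomial has degree $d$, divides
$x^c$ and $x_ux^a$, and precedes $x^a$.
\end{proof}


\section{Weighted simplicial trees have linear quotients}\label{weighted-section}

We now show that the exchange property detects forests. Nest orders underlie
the greedy algorithm for totally balanced matrices in [HKS], and were used
for constant weights in [N].

\begin{theorem}\label{weighted} For a hypergraph $\HH$ on $V$, the following
are equivalent.
\begin{enumerate}
\item[(a)] $\HH$ is totally balanced.
\item[(b)] There is an order on $V$ for which every $J(\HH,w)$ has the
exchange property.
\item[(c)] For every $w\in\{0,2\}^{\HH}$ there is an order on $V$ for which
$\prec$ gives linear quotients for $J(\HH,w)$.
\end{enumerate}
In (b) one can take any nest order.
\end{theorem}

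\begin{proof} Assume (a), and fix a nest order. Let $x^a,x^b\in J(\HH,w)$
with $b\prec a$, first differing at $v$. Call an edge $F$ \emph{tight} if
$a(F)=w_F$. If no tight edge contains $v$, then $x^{a-e_v}\in J(\HH,w)$.
Otherwise choose a tight edge $F$ through $v$ with $F_{\ge v}$ as small as
possible. Since $b(F)\ge w_F=a(F)$ and $b_v<a_v$, some $u\in F$ has
$b_u>a_u$. Then $u\in F_{\ge v}$, so by the nest condition $u$ lies in every
tight edge through $v$. Hence $x^{a-e_v+e_u}\in J(\HH,w)$, which proves (b).

By Lemma~\ref{exchange-lemma}, (b) implies (c).

Assume (c), and suppose that $\HH$ has a special cycle with vertex set $C$.
Give its edges weight $2$ and all other edges weight $0$. Order $V$ as in
(c), and let $v$ be the first vertex of $C$. The monomial $x^{e_C}$ is a
minimal generator of $J(\HH,w)$. Also $x^{2e_{C\setminus\{v\}}}$ lies in
$J(\HH,w)$, so some minimal generator $x^b$ is supported on
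$C\setminus\{v\}$, and $b\prec e_C$. Linear quotients now give $u\in C$ and
a minimal generator $x^g\ne x^{e_C}$ with $g\le e_C+e_u$. As $x^{e_C}$ does
not divide $x^g$, we have $g_j=0$ for some $j\in C$. Both neighbors of $j$
on the cycle must then have exponent at least $2$ in $x^g$. But only $u$ can
have such an exponent, a contradiction.
\end{proof}

\begin{corollary}[Weighted trees]\label{weighted-cor} Let $\D$ be a
simplicial forest with arbitrary weights $w$. Then $J(\D,w)$ and all the
ideals $(J(\D,w)_{\tuple{d}})^{\le c}$ have linear quotients. In particular
$J(\D,w)$ is componentwise linear, and the Alexander dual of its
polarization is sequentially Cohen-Macaulay.
\end{corollary}

\begin{proof} Combine Theorem~\ref{weighted} and
Lemma~\ref{exchange-lemma}. For the last statement, polarization preserves
linear quotients ([SF]~Lemma~3.5), and a square-free monomial ideal is
componentwise linear if and only if its Alexander dual is sequentially
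Cohen-Macaulay ([HH1]~Theorem~2.1).
\end{proof}

Taking all weights equal to $1$ and $c=\one$ gives Theorem~5.4 and
Corollary~5.6 of [F]. Componentwise linearity alone does not characterize
forests: by [FV1] it holds for all weights on the three edges of a
triangle.


\section{Powers of cover ideals}\label{powers-section}

Unequal weights give access to ordinary powers of the cover ideals of many
complexes that are not forests. Let $\HH$ be totally balanced, and let
$\BB\subseteq\HH$. We write $\HH^{\BB}$ for the hypergraph obtained by
replacing each $K\in\BB$ by all of its two-element subsets. A vertex cover
of $\HH^{\BB}$ is a set that meets every $F\in\HH\setminus\BB$ and omits at
most one vertex of every $K\in\BB$.

Fix $k\ge1$. Put $w_F=k$ for $F\in\HH\setminus\BB$, and $w_K=k(|K|-1)$ for
$K\in\BB$. We claim that
\begin{equation}\label{power-eq}
J(\HH^{\BB})^k=J(\HH,w)^{\le k\one}.
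\end{equation}
A product of $k$ vertex covers clearly belongs to the right-hand side. For
the other inclusion, let $x^a\in J(\HH,w)$ with $a\le k\one$. We split $a$
into $k$ covers by a coloring argument, whose case $\BB=\emptyset$ appears
in [N].

Going backwards through a nest order, we choose sets $Y_v\subseteq[k]$ with
$|Y_v|=k-a_v$ so that the following conditions hold for every $v$.
\begin{enumerate}
\item[(i)] For $K\in\BB$, the sets $Y_u$ with $u\in K_{\ge v}$ are pairwise
disjoint.
\item[(ii)] For $F\in\HH\setminus\BB$, the set $\bigcap_{u\in F_{\ge v}}Y_u$
has $\max\{0,\,k-a(F_{\ge v})\}$ elements.
\end{enumerate}
Here an intersection of no sets is $[k]$. Suppose that $Y_u$ has been chosen
for all $u>v$. Only the edges through $v$ impose new conditions. For such
edges $F\notin\BB$ and $K\in\BB$ put
$$Z_F=\bigcap_{u\in F_{>v}}Y_u \qquad\text{and}\qquad
U_K=\bigcup_{u\in K_{>v}}Y_u.$$
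By the nest condition the sets $Z_F$ form a chain, and so do the sets $U_K$.
Moreover each $Z_F$ is comparable with each $U_K$. Indeed, if $F_{>v}$ or
$K_{>v}$ is empty, then $Z_F=[k]$ or $U_K=\emptyset$. Otherwise these two
nested sets share a vertex $u$, and $Z_F\subseteq Y_u\subseteq U_K$.

So all the $Z_F$ and $U_K$ lie in one maximal chain of subsets of $[k]$. Let
$X$ be the member of that chain with $a_v$ elements, and set
$Y_v=[k]\setminus X$. The inequality $a(K)\ge w_K$ says that
$\sum_{u\in K}(k-a_u)\le k$, so $|U_K|\le a_v$ and $U_K\subseteq X$. This
gives (i). Since $Z_F$ and $X$ are comparable,
$|Z_F\cap Y_v|=\max\{0,|Z_F|-a_v\}$. This gives (ii).

Once all the $Y_v$ are chosen, let $C_j=\{v\st j\notin Y_v\}$ for
$j\in[k]$. By (i), $C_j$ omits at most one vertex of each $K\in\BB$. By (ii)
and $a(F)\ge k$, it meets each $F\notin\BB$. So the $C_j$ are vertex covers
with $a=e_{C_1}+\cdots+e_{C_k}$, and (\ref{power-eq}) follows.

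Together with Theorem~\ref{weighted} and Lemma~\ref{exchange-lemma}, this
establishes the following theorem.

\begin{theorem}\label{powers} Let $\HH$ be a simplicial forest, or any
totally balanced hypergraph, and let $\BB\subseteq\HH$. Then every power of
$J(\HH^{\BB})$ has the exchange property with respect to any nest order of
$\HH$. In particular, every power has linear quotients and is componentwise
linear.
\end{theorem}

In a graph $G$, vertex covers are the complements of independent sets, and
subsets of independent sets are independent. So for $0\le y\le k\one$,
\begin{equation}\label{indep}
x^{k\one-y}\in J(G)^k \iff y=e_{A_1}+\cdots+e_{A_k}
\text{ with all } A_j \text{ independent.}
\end{equation}
Such a vector satisfies $y(K)\le k$ for every clique $K$.

\begin{corollary}[Strongly chordal graphs]\label{strong} For a graph $G$ the
following are equivalent.
\begin{enumerate}
\item[(a)] $G$ is strongly chordal.
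\item[(b)] For some order on $V$, all powers of $J(G)$ have the exchange
property.
\item[(c)] For some order on $V$, $J(G)^2$ has the exchange property.
\end{enumerate}
In particular, the Herzog-Hibi-Ohsugi conjecture holds for strongly chordal
graphs.
\end{corollary}

\begin{proof} To get (b) from (a), let $\HH=\BB$ be the set of maximal
cliques in Theorem~\ref{powers}. Clearly (b) implies (c).

Suppose that (a) fails, and fix any order. Then $G$ contains an induced
cycle $v_1,\ldots,v_n$ with $n\ge4$, or an induced $n$-sun. Label it so that
$v_2$ comes first among the $v_i$. In the case of a cycle, put
$$y=2e_{\{v_1,v_3\}},\qquad y'=2e_{v_2}.$$
In the case of a sun, put
$$y=e_{\{v_1,p_2\}}+e_{\{v_3,p_1\}},\qquad y'=e_{v_2}+e_{\{p_1,p_2\}}.$$
Let $a=2\cdot\one-y$ and $b=2\cdot\one-y'$. Then $x^a,x^b\in J(G)^2$, the
vectors differ only at $v_1,v_2,v_3$, and $b\prec a$. The exchange property
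would make $y+e_{v_2}-e_u$ a sum of two independent sets for $u=v_1$ or
$u=v_3$. Each of these two vectors has total $3$ on some clique, so (c)
fails.
\end{proof}

In Theorem~\ref{powers} a facet is either kept or replaced by its
$1$-skeleton. The skeleta in between cannot be allowed, and neither can
arbitrary weights.

\begin{example}\label{no-mix} Consider the tree
$$\D=\tuple{zu_1u_2u_3,\ zu_1p_1,\ zu_1q_1,\ zu_2p_2,\ zu_2q_2,\ zu_3p_3},$$
where the same letter denotes a vertex and its variable. Let $J$ be either
of the following ideals: $J(\D,w)$ with weight $2$ on the tetrahedron and
$1$ elsewhere, or the cover ideal of the complex obtained by replacing the
tetrahedron by its four triangles. They contain the same square-free
monomials.

Suppose that a product of two monomials of $J$ divides
$m=zu_1u_2u_3p_1q_1p_2q_2$. Each factor uses exactly two of $z,u_1,u_2,u_3$.
The factor without $z$ must use $u_3$, so it is a multiple of
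$u_1u_3p_2q_2$ or of $u_2u_3p_1q_1$. The other factor is then a multiple of
$zu_2$ or of $zu_1$, respectively. All four of these monomials lie in $J$.
So the monomials of degree $6$ in $J^2$ that divide $m$ are exactly
$m/(p_1q_1)$ and $m/(p_2q_2)$. Therefore $(J^2)_{\tuple{6}}$ has a minimal
first syzygy of degree $8$, and $J^2$ is not componentwise linear.
\end{example}


\section{The Herzog-Hibi-Ohsugi conjecture is false}\label{false-section}

A chordal graph not covered by Corollary~\ref{strong} contains a sun. We
first show that many such graphs still satisfy the conjecture. We then
attach whiskers to suns to get graphs that do not.

For a chordal graph $G$, put
$$Q_k(G)=\{y\in\NN^V\st y(K)\le k \text{ for every clique } K\}.$$
The next lemma is the standard greedy coloring of a chordal graph.

\begin{lemma}\label{coloring} Let $G$ be chordal and $0\le y\le k\one$. Then
$x^{k\one-y}\in J(G)^k$ if and only if $y\in Q_k(G)$.
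\end{lemma}

\begin{proof} By (\ref{indep}) it suffices to write each $y\in Q_k(G)$ as a
sum of $k$ independent sets. Let $v$ be simplicial, and by induction do this
on $G\setminus v$. At most $y(N[v])-y_v\le k-y_v$ of the sets contain a
neighbor of $v$. Add $v$ to $y_v$ of the others.
\end{proof}

\begin{definition}[admissible order] Let $Q\subseteq\NN^W$ be finite and
closed under decreasing coordinates. An order on the maximal elements of $Q$
is \emph{admissible} if, whenever $y'$ precedes $y$, there are a vertex $u$
with $y'_u<y_u$ and a maximal element $y''$ preceding $y$ with
$y''\ge y-e_u$.
\end{definition}

If all coordinates in $Q$ are at most $k$, this is the same as an order
giving linear quotients for $(x^{k\one-y}\st y\in Q)$. For $Q=Q_k(G)$ that
ideal is $J(G)^k$.

\begin{lemma}\label{packing} Let $\HH$ be a totally balanced hypergraph
whose edges cover $W$, and let $r\in\NN^{\HH}$. Then
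$\{y\in\NN^W\st y(F)\le r_F \text{ for all } F\in\HH\}$ has an admissible
order.
\end{lemma}

\begin{proof} Take $k$ at least as large as every $r_F$. The corresponding
ideal is $J(\HH,w)^{\le k\one}$ with $w_F=k|F|-r_F$. Apply
Theorem~\ref{weighted} and Lemma~\ref{exchange-lemma}.
\end{proof}

\begin{lemma}[Removing simplicial vertices]\label{reduction} Let $P$ be an
independent set of simplicial vertices of a chordal graph $G$. Let $M$ be
the set of their neighbors, and $W=V\setminus(P\cup M)$. For $z\in Q_k(G)$
supported on $M$, put
$$Q^z=\{t\in\NN^W\st z+t\in Q_k(G)\}.$$
If every $Q^z$ has an admissible order, then $J(G)^k$ has linear quotients.
\end{lemma}

\begin{proof} For $p\in P$, the only maximal clique containing $p$ is
$N[p]$, and its other vertices lie in $M$. These cliques cover $P\cup M$. It
follows that the maximal elements of $Q_k(G)$ are exactly the vectors
$$y(z,t)=z+t+\sum_{p\in P}\bigl(k-z(N[p])\bigr)e_p,$$
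where $z$ is as above and $t$ is maximal in $Q^z$. List the vectors $z$ so
that $|z|$ never decreases. Order the $y(z,t)$ first by $z$, and for fixed
$z$ by an admissible order of $Q^z$.

Suppose that $y(z',t')$ precedes $y(z,t)$. If $z'=z$, the required $u$ and
$y''$ come from $Q^z$. If $z'\ne z$, then $|z'|\le|z|$ gives $u\in M$ with
$z'_u<z_u$. Choose a maximal element $t''\ge t$ of $Q^{z-e_u}$. Then
$y(z-e_u,t'')$ precedes $y(z,t)$ and is at least $y(z,t)-e_u$.
\end{proof}

The set $Q^z$ is defined by the inequalities $t(K\cap W)\le k-z(K)$, where
$K$ runs over the maximal cliques. So Lemmas~\ref{packing}
and~\ref{reduction} give the following.

\begin{theorem}\label{core} Let $G$, $P$ and $W$ be as in
Lemma~\ref{reduction}. If the nonempty intersections of $W$ with the maximal
cliques of $G$ form a totally balanced hypergraph, then all powers of $J(G)$
have linear quotients.
\end{theorem}

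The choice $P=\emptyset$ gives the strongly chordal graphs. At the other
extreme, one can arrange $W=\emptyset$ whenever each vertex is simplicial or
has a simplicial neighbor. This applies to split graphs, including the suns
themselves, and by [HHZ] to Cohen-Macaulay chordal graphs.

\begin{definition}[whiskered sun]\label{whiskered} The graph $G_n$ is
obtained from the $n$-sun by adding vertices $q_1,\ldots,q_n$, where $q_i$
is adjacent only to $p_i$.
\end{definition}

The graph $G_n$ is chordal, since one can remove first the $q_i$, then the
$p_i$, and then the $v_i$ as simplicial vertices. Its maximal cliques are
$$\{p_i,q_i\},\qquad \{p_i,v_i,v_{i+1}\},\qquad W=\{v_1,\ldots,v_n\}.$$
We write $C_n$ for the cycle on $W$ with edges $\{v_i,v_{i+1}\}$. Suns were
used in [AN] to disprove a different conjecture, on symbolic powers of edge
ideals.

\begin{theorem}\label{suns} Let $s\ge1$ and $J=J(G_{3s+1})$. If $k\le s$,
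then $J^k$ has linear quotients. If $k>s$, then $J^k$ is not componentwise
linear over any field.
\end{theorem}

\begin{proof} Put $n=3s+1$. Suppose first that $k>s$. Let
$$y=\sum_{i=1}^n\bigl((k-1)e_{p_i}+e_{q_i}\bigr),\qquad a=k\one-y.$$
By Lemma~\ref{coloring}, the monomials of $J^k$ dividing $x^a$ are the
$x^{a-t}$ with $t\ge0$ and $y+t\in Q_k(G_n)$. The three kinds of maximal
cliques require, in turn, that $t$ be supported on $W$, that
$t_{v_i}+t_{v_{i+1}}\le1$ for all $i$, and that $|t|\le k$. So these
monomials are exactly the $x^{a-e_S}$, where $S$ is independent in $C_n$ and
$|S|\le k$.

Let $d=|a|-s-1$ and $L=(J^k)_{\tuple{d}}$. Since $k\ge s+1$, the complex
$\Gamma^a(L)$ is generated by the independent sets of $C_n$ of size $s+1$.
Any smaller independent set can be enlarged, because together with its
neighbors it has at most $3s<n$ vertices. So $\Gamma^a(L)$ is the full
$s$-skeleton of the independence complex of $C_{3s+1}$. That complex is
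homotopy equivalent to a sphere of dimension $s-1$ ([K]~Proposition~5.2),
and passing to the $s$-skeleton does not change $\widetilde H_{s-1}$. By
(\ref{betti}), $\beta_{s,a}(L)\ne0$. As $|a|-s=d+1$, the resolution of $L$
is not linear.

Now suppose that $k\le s$. We apply Lemma~\ref{reduction} with
$P=\{q_1,\ldots,q_n\}$. Writing $r_i=k-z_{p_i}$, we must find an admissible
order for
$$Q^z=\{t\in\NN^W\st |t|\le k,\ \ t_{v_i}+t_{v_{i+1}}\le r_i
\text{ for all } i\}.$$
For $u\in W$, consider a nonempty slice of $Q^z$ on which $t_u$ is constant.
In the remaining coordinates it is defined by upper bounds on intervals of
the path $C_n\setminus u$: its edges, its two end vertices, and the whole
path. The order along the path is a nest order for these intervals. So each
slice has an admissible order by Lemma~\ref{packing}.

If some $r_i=0$, then $Q^z$ equals its slice $t_{v_i}=0$ and we are done.
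Assume then that all $r_i\ge1$, and fix $u\in W$. Call $v\in W$ \emph{far}
from $t$ if $t$ vanishes at $v$ and at both its neighbors in $C_n$. At least
$n-3|t|$ vertices are far from $t$. If $t\in Q^z$ and $|t|<k$, there is
therefore a far vertex $v\ne u$, and $t+e_v\in Q^z$. So the maximal
elements, both of $Q^z$ and of its slices, are those with $|t|=k$.

Order them by increasing $t_u$, and within each slice by an admissible
order. It remains to consider maximal elements $t'$ and $t$ with
$t'_u<t_u$. Since $n>3k$, some $v$ is far from $t$, and $v\ne u$ because
$t_u>0$. Then $t''=t-e_u+e_v$ is a maximal element of $Q^z$ that precedes
$t$, and $t''\ge t-e_u$.
\end{proof}

\begin{example} The graph $G_4$ has $12$ vertices, and its failure can be
checked by hand. Let
$$m=(v_1v_2v_3v_4)^2\,p_1p_2p_3p_4\,q_1q_2q_3q_4.$$
The only monomials of degree $14$ in $J(G_4)^2$ that divide $m$ are
$m/(v_1v_3)$ and $m/(v_2v_4)$. The first is the product of the covers
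complementary to $\{v_1,p_2,p_3,q_1,q_4\}$ and $\{v_3,p_1,p_4,q_2,q_3\}$,
and the second is obtained by rotation. They give a minimal first syzygy of
$(J(G_4)^2)_{\tuple{14}}$ in degree $16$.
\end{example}


\section{Chordal graphs have the predicted regularity}\label{reg-section}

The regularity of a componentwise linear ideal is the largest degree of a
minimal generator. We now show that this remains true of $J(G)^k$ for every
chordal graph $G$, including the graphs of Theorem~\ref{suns}.

We say that a set $A$ \emph{dominates} a set $D$ if $A$ meets $N[v]$ for
every $v\in D$. For $c\in\mathbb{Z}^V$, let $\mu(G,c,D)$ be the least value
of $c(A)$ over the independent sets $A$ that dominate $D$. The number
$\iota(G)=\mu(G,\one,V)$ is the least size of a maximal independent set. So
$|V|-\iota(G)$ is the largest size of a minimal vertex cover.

The following lemma is modeled on Farber's algorithm for independent
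domination [Fa1]. An analogue for ordinary domination is in [ABZ]. The use
of independent sets that are hard to dominate to obtain topological
information goes back to Aharoni and Haxell [AH].

\begin{lemma}\label{domination} Let $G$ be chordal, $D\subseteq V$, and
$c\in\mathbb{Z}^V$ with $c_u\le1$ for all $u\in D$. Then there is an
independent set $P\subseteq D$ with $\mu(G,c,P)=\mu(G,c,D)$.
\end{lemma}

\begin{proof} Every $P\subseteq D$ satisfies $\mu(G,c,P)\le\mu(G,c,D)$, so
we need only the reverse inequality. We use induction on $|V|$, the empty
graph being trivial. Let $v$ be a simplicial vertex, $K=N[v]$ and
$G'=G\setminus v$.

Suppose first that $v\notin D$ and $c_v\ge1$. Let $P$ be given by induction
for $(G',c,D)$, and let $A$ be an independent set of $G$ dominating $P$. We
can remove $v$ from $A$ at no cost, as follows. If $A\setminus\{v\}$
dominates $P$, use that set. Otherwise $v\in A$, and some $u\in P\cap K$ is
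not dominated by $A\setminus\{v\}$. Then $(A\setminus\{v\})\cup\{u\}$ is
independent, it dominates $P$ because $K\subseteq N[u]$, and
$c_u\le1\le c_v$. Hence
$$\mu(G,c,P)\ge\mu(G',c,P)=\mu(G',c,D)\ge\mu(G,c,D).$$

Suppose now that $v\in D$ or $c_v\le0$. Put $c'=c-c_ve_K$ and
$D'=D\setminus K$. Since $c'_v=0$, every $A\subseteq V$ satisfies
\begin{equation}\label{cost}
c(A)=c'(A\setminus\{v\})+c_v\,|A\cap K|.
\end{equation}
As $c'$ agrees with $c$ on $D'$, induction gives a set $P'$ for
$(G',c',D')$. Let $P=P'\cup\{v\}$ if $v\in D$, and $P=P'$ otherwise. This
set is independent because $P'\cap K=\emptyset$.

Take a set attaining $\mu(G',c',D')$, and add $v$ to it if it misses $K$.
The result is independent, meets $K$ exactly once, and dominates $D$. By
(\ref{cost}),
$$\mu(G,c,D)\le\mu(G',c',D')+c_v.$$
On the other hand, let $A$ be an independent set dominating $P$. Then
$A\setminus\{v\}$ dominates $P'$, and $|A\cap K|\le1$. Also
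$c_v|A\cap K|\ge c_v$, since either $c_v\le0$, or $v\in P$ and $A$ meets
$K$. So (\ref{cost}) gives
$$c(A)\ge\mu(G',c',P')+c_v=\mu(G',c',D')+c_v\ge\mu(G,c,D),$$
as required.
\end{proof}

Now let $G$ be a chordal graph with $n$ vertices and at least one edge, and
let $J=J(G)$. By Lemma~\ref{domination} with $c=\one$ and $D=V$, there is an
independent set $P$ such that every independent set dominating $P$ has at
least $\iota(G)$ elements.

Suppose that $\beta_{i,a}(J^k)\ne0$. Then $a\le k\one$. Put $y=k\one-a$. By
Lemma~\ref{coloring},
$$\Gamma=\Gamma^a(J^k)=\{S\subseteq V\st y+e_S\in Q_k(G)\}.$$
For a face $T$ of $\Gamma$ disjoint from $P$, let
$P_T=\{v\in P\st T\cup\{v\}\in\Gamma\}$. A clique contains at most one
vertex of $P$. So the faces $S$ of $\Gamma$ with $S\setminus P=T$ are
exactly the sets $T\cup B$ with $B\subseteq P_T$.

Filter the augmented chain complex of $\Gamma$ by $|S\setminus P|$. Each
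successive quotient is a direct sum, over the faces $T$ of one size, of the
augmented chain complexes of the simplices on $P_T$, shifted by $|T|$. Such
a summand is exact if $P_T\ne\emptyset$. If $P_T=\emptyset$, it is one copy
of $\Bbbk$ in degree $|T|-1$. By (\ref{betti}) we have
$\widetilde H_{i-1}(\Gamma;\Bbbk)\ne0$, so there is a face $T$ with $|T|=i$
and $P_T=\emptyset$.

By Lemma~\ref{coloring} and (\ref{indep}), we can write
$y+e_T=e_{A_1}+\cdots+e_{A_k}$ with independent sets $A_j$. Since
$P_T=\emptyset$, each $v\in P$ lies in a clique $K$ with $(y+e_T)(K)=k$.
Each $A_j$ meets $K$ at most once, so all of them meet $K$. Thus every $A_j$
dominates $P$. It follows that $|y|+i\ge k\,\iota(G)$, that is,
$$|a|-i=kn-|y|-i\le k\bigl(n-\iota(G)\bigr).$$

This bound is attained with $i=0$. Let $C$ be a minimal vertex cover of size
$n-\iota(G)$. If a product of $k$ covers divides $x^{ke_C}$, then each of
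them is contained in $C$, and so equals $C$. Hence $x^{ke_C}$ is a minimal
generator of $J^k$. This completes the proof of our last theorem.

\begin{theorem}\label{regularity} Let $G$ be a chordal graph with at least
one edge, and let $\delta$ be the largest size of a minimal vertex cover of
$G$. Then over any field and for all $k\ge1$,
$$\reg J(G)^k=k\delta=k\reg J(G).$$
\end{theorem}

The same formula holds for the ideals of Theorem~\ref{powers}, because their
powers are componentwise linear. So it is natural to ask for it in
Woodroofe's common generalization of forests and chordal graphs. The answer
there is negative.

Recall from [W] that a \emph{clutter} is a hypergraph with no edge contained
in another. Call a set \emph{dependent} if it contains an edge. Deleting or
contracting a vertex $v$ gives a clutter on $V\setminus\{v\}$, in which $S$
is dependent when $S$, respectively $S\cup\{v\}$, was dependent before. A
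vertex $v$ is \emph{simplicial} if $(E\cup E')\setminus\{v\}$ is dependent
for all distinct edges $E,E'$ through $v$. A clutter is \emph{chordal} if
every clutter on a nonempty vertex set obtained from it by deletions and
contractions has a simplicial vertex. By [W]~Theorem~1.1 the independence
complex of a chordal clutter is shellable; equivalently, its cover ideal has
linear quotients.

\begin{example}\label{shifted} Consider the following subsets of $[16]$:
$$\begin{array}{ll}
A=\{1,3,6,8,13,14,15,16\}, & B=\{2,4,5,7,9,10,11,12\},\\
C=\{1,4,5,8,9,10,13,14\}, & D=\{2,3,6,7,11,12,13,14\}.
\end{array}$$
For $8$-element sets, write $S\unrhd X$ if $|S\cap[j]|\ge|X\cap[j]|$ for all
$j$. Let $\mathcal S$ consist of the $8$-element sets $S\subseteq[16]$ with
$S\unrhd X$ for some $X\in\{A,B,C,D\}$, and let
$J=(x^{e_S}\st S\in\mathcal S)$. By cover duality ([F]~Proposition~1.10),
$J$ is the cover ideal of the clutter whose dependent sets are the sets
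meeting every member of $\mathcal S$.

This clutter is chordal. The family $\mathcal S$ is closed under replacing
an element by a smaller one not in the set. The dependent sets inherit this
property: if $i<j$, $i\notin E$, $j\in E$, and $S\in\mathcal S$ meets $E$
but misses $(E\setminus\{j\})\cup\{i\}$, then
$(S\setminus\{j\})\cup\{i\}\in\mathcal S$ misses $E$. The property survives
deletion and contraction. It makes the largest vertex $v$ simplicial, since
we can replace $v$ in $E$ by an element of $E'\setminus E$. So $J$ has
linear quotients, and $\reg J=8$.

Let $m=x_1\cdots x_{12}\,x_{13}^2x_{14}^2\,x_{15}x_{16}$. Suppose that
$x^{e_S+e_T}$ divides $m$, where $S\unrhd X$, $T\unrhd Y$ and
$X,Y\in\{A,B,C,D\}$. Each of $A,B,C,D$ has exactly one element in each of
$\{1,2\},\ldots,\{7,8\}$. Unless $\{X,Y\}$ is $\{A,B\}$ or $\{C,D\}$, the
sets $X$ and $Y$ share an element $2j-1\le7$. Then $S$ and $T$ each have at
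least $j$ elements in $[2j-1]$, which is impossible because they are
disjoint there. If $X=A$ and $Y=B$, then $T\subseteq[12]$, which forces
$x^{e_S+e_T}=m/(x_{13}x_{14})$. If $X=C$ and $Y=D$, then
$S,T\subseteq[14]$, which forces $x^{e_S+e_T}=m/(x_{15}x_{16})$.

So exactly two minimal generators of $J^2$ divide $m$. Their least common
multiple is $m$, which has degree $18$. Therefore
$\reg J^2\ge17>2\reg J$.
\end{example}

\begin{figure}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
{\bf Notation} & {\bf Meaning} & {\bf Defined in}\\
\hline
$J(\HH,w)$, $J(\HH)$ & weighted cover ideal, cover ideal & Definition~\ref{cover-def}\\
$N[v]$ & $v$ and its neighbors & Definition~\ref{chordal-def}\\
$I_{\tuple{d}}$ & component of $I$ in degree $d$ & Definition~\ref{lq-def}\\
$\Gamma^a(I)$ & complex computing $\beta_{i,a}(I)$ & Section~\ref{basic}\\
$\prec$ & lexicographic order & Section~\ref{exchange-section}\\
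$I^{\le c}$ & ideal of divisors of $x^c$ in $I$ & Definition~\ref{exchange-def}\\
$\HH^{\BB}$ & $\BB$ replaced by complete graphs & Section~\ref{powers-section}\\
$Q_k(G)$ & vectors with clique sums at most $k$ & Section~\ref{false-section}\\
$G_n$ & whiskered $n$-sun & Definition~\ref{whiskered}\\
$\mu(G,c,D)$, $\iota(G)$ & independent domination numbers & Section~\ref{reg-section}\\
\hline
\end{tabular}
\caption{Index of Notation}\label{index}
\end{figure}


\end{document}
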